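\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\codeg}{\operatorname{codeg}}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{The Exact Range of the Duke--Erd\H{o}s--R\"odl Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
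Let $G$ be a graph with $n$ vertices and at least $n^{2-\beta}$ edges. Duke, Erd\H{o}s, and R\"odl asked whether $G$ has a subgraph with $\Omega(n^{2-2\beta})$ edges, any two of which lie on a cycle of length at most $8$ within the subgraph. We prove that, for $0<\beta<1$, the answer is yes if and only if $\beta\le1/3$. This answers a question of Fox and Sudakov. For $\beta\le1/3$ we can also place adjacent edges on cycles of length at most $6$, which was known only for $\beta<1/5$. For $\beta>1/3$ the bound fails by a power of $n$.

Duke, Erd\H{o}s, and R\"odl also asked for a subgraph with $\Omega(n^{2-3\beta})$ edges in which any two edges lie on a cycle of length at most $6$ and adjacent edges lie on a $C_4$. We show that this fails by a power of $n$ for every $\beta\in(0,1/2)$. Previously it was known to fail for $\beta\ge1/3$, by a factor $(\log n)^2$. Both obstructions combine cyclic lifts with a system of lattice spheres that has no large $2$-intersecting subfamily.
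\end{abstract}

\maketitle

\section{Introduction}

The study of subgraphs in which every pair of edges lies on a short cycle goes back to Duke and Erd\H{o}s \cite{DE82} and to Duke, Erd\H{o}s, and R\"odl \cite{DER84}. We begin with the terminology needed to state their questions.

Graphs are finite and simple, logarithms are natural, and $[m]=\{1,\dots,m\}$. We write $\codeg_J(u,v)$ for the number of common neighbours of $u$ and $v$ in a graph $J$. Implied constants may depend only on the parameters shown as subscripts.

\begin{definition}[Cycle-connected graphs]
Let $r\in\{6,8\}$. A graph $H$ is \emph{$C_{\le r}$-connected} if each pair of distinct edges of $H$ is contained in a cycle of $H$ of length at most $r$. It is \emph{strongly $C_r$-connected} if, in addition, each pair of adjacent edges is contained in a cycle of $H$ of length at most $r-2$.
\end{definition}

Thus all witness cycles are internal, in the terminology of \cite{Li26}. Suppose that $G$ has $n$ vertices and at least $n^{2-\beta}$ edges, with $\beta$ fixed and $n$ large. The Duke--Erd\H{o}s--R\"odl problem has two parts.
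\begin{enumerate}[label=(Q\arabic*)]
\item Must $G$ have a $C_{\le8}$-connected subgraph with $\Omega(n^{2-2\beta})$ edges? Can it be taken strongly $C_8$-connected?
\item For $\beta<1/2$, must $G$ have a strongly $C_6$-connected subgraph with $\Omega(n^{2-3\beta})$ edges?
\end{enumerate}
A disjoint union of cliques shows that the bound in (Q1) would be optimal. Fox and Sudakov \cite{FS08} proved the strong form of (Q1) for $\beta<1/5$. They observed that graphs of large girth give a negative answer for $\beta$ near $1$, and asked for the set of all $\beta$ for which the answer is positive. Li \cite[Theorem~1.2]{Li26} reached $\beta\le1/3$, without the condition on adjacent edges.

As for (Q2), Duke, Erd\H{o}s, and R\"odl found $C_{\le6}$-connected subgraphs of the optimal size $\Omega(n^{2-3\beta})$ for $\beta<1/2$, and strongly $C_6$-connected subgraphs of size $\Omega(n^{2-5\beta})$; see \cite{DER84} and \cite[Section~3]{FS08}. Li \cite[Theorem~1.4]{Li26} showed that (Q2) fails by a factor $(\log n)^2$ when $1/3\le\beta<1/2$. The range $\beta<1/3$ was left open.

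This paper answers both questions for all of these exponents. Our positive result is the following.

\begin{theorem}[Strong $C_8$ cores]\label{thm:positive}
Let $k\ge1$ and $n\ge128k^2$. Every $n$-vertex graph with at least $n^2/k$ edges has a strongly $C_8$-connected subgraph $H$ with
\[
        e(H)\ge10^{-6}\,\frac{n^2}{k^2}\,\min\left\{1,\frac n{k^3}\right\}.
\]
In particular, the strong form of \textup{(Q1)} holds for all $0<\beta\le1/3$.
\end{theorem}

The proof builds on Li's construction with one centre and a random set of anchors. We first clean the graph so that pairs of small codegree are sparse in every neighbourhood of a possible centre. We then make each anchor compatible with every retained neighbour of the centre, and not only with the other anchors. This gives the adjacent-edge condition and also shortens the routing argument.

The exponent $1/3$ cannot be increased, even in the weak form of the problem.

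\begin{theorem}[$C_{\le8}$ obstruction beyond one third]\label{thm:c8}
For every $\beta\in(1/3,1)$ there is $\zeta>0$ such that, for infinitely many $n$, some bipartite $n$-vertex graph with at least $n^{2-\beta}$ edges has no $C_{\le8}$-connected subgraph with more than $n^{2-2\beta-\zeta}$ edges.
\end{theorem}

Hence, for $0<\beta<1$, either form of (Q1) holds exactly when $\beta\le1/3$. For (Q2) there is no positive range at all.

\begin{theorem}[Strong $C_6$ obstruction at every exponent]\label{thm:c6}
For every $\beta\in(0,1/2)$ there is $\zeta>0$ such that, for infinitely many $n$, some bipartite $n$-vertex graph with at least $n^{2-\beta}$ edges has no strongly $C_6$-connected subgraph with more than $n^{2-3\beta-\zeta}$ edges.
\end{theorem}

Both obstructions come from one set system. In any set system, the sets through a fixed point form an intersecting family. We construct $M^{1+o(1)}$ sets of size $M^{1-o(1)}$ on $M$ points for which every \emph{$2$-intersecting} family is much smaller than the average number of sets through a point. For Theorem~\ref{thm:c8} we place a copy of this system at each vertex of a random lift of a projective plane. For Theorem~\ref{thm:c6} we lift a union of randomly permuted copies.

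The use of lattice spheres and the parallelogram law is taken from the Ruzsa--Szemer\'edi graphs of Alon, Moitra, and Sudakov \cite{AMS13}, which build on work of Fox and Loh \cite{FL12}. High-dimensional geometry was used to force pairs of small codegree in all large vertex sets by Kostochka and Sudakov \cite{KS03}. Random cyclic shift-lifts, and the codegree and fibre reductions used in Section~\ref{sec:c6}, appear in \cite[Sections~4 and~5]{Li26}.

\section{Strong \texorpdfstring{$C_8$}{C8} cores up to the one-third threshold}

Here we prove Theorem~\ref{thm:positive}. Let $G$, $n$, $k$ be as in its statement, and put $d=n/(4k)$.

\subsection{Cleaning and local mass}

\begin{lemma}[Few bad pairs at every edge]\label{lem:clean}
The graph $G$ has a non-empty bipartite subgraph $J=(A,B;E)$ of minimum degree at least $d$ with the following property. For every edge $ab$ with $a\in A$ and $b\in B$, at most $6k$ vertices $b'\in N_J(a)\setminus\{b\}$ satisfy $\codeg_J(b,b')\le3$.
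\end{lemma}

\begin{proof}
Start with a bipartite subgraph having at least $n^2/(2k)$ edges. As long as possible, delete a vertex of degree less than $d$, or an edge that violates the stated property in the current graph. The vertex deletions remove fewer than $nd=n^2/(4k)$ edges.

Each deletion of a violating edge destroys more than $6k$ paths $b-a-b'$ whose ends have codegree at most $3$ at that moment. Since paths are never created, each pair $\{b,b'\}$ accounts for at most three such paths during the whole process. So there are at most $3\binom n2/(6k)<n^2/(4k)$ deletions of this kind, and some edge survives.
\end{proof}

Fix such a $J$ and any centre $w\in A$. For $a\in A\setminus\{w\}$ and $b\in N_J(w)$, put
\[
        X_a=N_J(a)\cap N_J(w),
        \qquad
        \Bad(b)=\{b'\in N_J(w)\setminus\{b\}:\codeg_J(b,b')\le3\}.
\]
Then $|\Bad(b)|\le6k$. Let $L=d^2/(8n)=n/(128k^2)\ge1$. An edge $ab$ of $J$ with $a\ne w$ and $b\in N_J(w)$ is \emph{usable} if $X_a\cap\Bad(b)=\varnothing$ and $|X_a|\ge L+1$.

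\begin{lemma}[Usable edges]\label{lem:usable}
There are at least $n^2/(64k^2)$ usable edges.
\end{lemma}

\begin{proof}
Fix $b\in N_J(w)$. Each member of $\Bad(b)$ shares at most two neighbours other than $w$ with $b$. Thus at least $d-1-12k$ neighbours $a\ne w$ of $b$ satisfy $X_a\cap\Bad(b)=\varnothing$, and this number is at least $d/2$ because $d\ge32k$. Summing over $b$ gives at least $d^2/2$ edges. At most $(L+1)n\le2Ln=d^2/4$ of them have $|X_a|<L+1$. This leaves at least $d^2/4=n^2/(64k^2)$ usable edges.
\end{proof}

\subsection{The routing lemma}

\begin{lemma}[Routing through anchors]\label{lem:routing}
Let $H$ be a bipartite graph with classes $\{w\}\cup A'$ and $B'$, where $w\notin A'$, and let $\varnothing\ne S\subseteq B'$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $w$ is adjacent to every vertex of $B'$;
\item each $a\in A'$ has at least two neighbours, at least one of them in $S$;
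\item any $s\in S$ and $b\in B'\setminus\{s\}$ have at least three common neighbours in $A'$.
\end{enumerate}
Then $H$ is strongly $C_8$-connected.
\end{lemma}

\begin{proof}
By (ii), every edge at a vertex $a\in A'$ lies on a path $u-a-s$ with $s\in S$ and $u\ne s$. Fix one such path for each of these edges. Now take two distinct edges of $H$. The vertices $y,y'\in A'$ below are supplied by (iii).

\smallskip
\noindent\emph{Both edges contain $w$.}
Let them be $wb$ and $wb'$. If $b\in S$ or $b'\in S$, use $w-b-y-b'-w$. Otherwise take any $s\in S$ and use $w-b-y-s-y'-b'-w$ with $y\ne y'$.

\smallskip
\noindent\emph{Exactly one edge contains $w$.}
Let it be $wb$, and let $u-a-s$ be the path of the other edge. If $b\in\{u,s\}$, use $w-u-a-s-w$. Otherwise use $w-b-y-s-a-u-w$ with $y\ne a$.

\smallskip
\noindent\emph{Neither edge contains $w$.}
Two edges $ab,ab'$ with $a\in A'$ lie on $w-b-a-b'-w$. So assume that the two paths are $u-a-s$ and $u'-a'-s'$ with $a\ne a'$. If they have the same two ends, their union is a $4$-cycle. If they share exactly one end, their union is a path of length $4$, which closes through $w$ to a $6$-cycle. If they are disjoint, then the two edges are not adjacent, and we use
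\[
        w-u-a-s-y-s'-a'-u'-w
\]
with $y\notin\{a,a'\}$. This is the only case in which length $8$ is needed.
\end{proof}

\subsection{Construction of the core}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Form $S_0\subseteq N_J(w)$ by including each vertex independently with probability $p=1/(26k)$. Put
\[
        B'=\{b\in N_J(w):\Bad(b)\cap S_0=\varnothing\},
        \qquad S=S_0\cap B'.
\]
Let $A'$ consist of the vertices $a\in A\setminus\{w\}$ with a neighbour in $S$ and at least two neighbours in $B'$. Let $H$ be the subgraph of $J$ induced by $\{w\}\cup A'\cup B'$.

If $s\in S$ and $b\in B'\setminus\{s\}$, then $s\notin\Bad(b)$. Hence $s$ and $b$ have at least three common neighbours besides $w$, and all of these belong to $A'$. So Lemma~\ref{lem:routing} applies whenever $A'\ne\varnothing$.

Let $ab$ be usable, and choose $X\subseteq X_a\setminus\{b\}$ of size $\floor{\min\{k,L\}}$. For $s\in X$, consider the event that $s\in S_0$ and that $S_0$ avoids
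\[
        (X\setminus\{s\})\cup\Bad(s)\cup\Bad(b).
\]
This set has at most $13k$ elements, and it does not contain $s$ since $ab$ is usable. So the event has probability at least $p(1-13kp)=p/2$. It implies $s\in S$ and $b\in B'$, and therefore $a\in A'$ and $ab\in E(H)$. The events for different $s$ are disjoint, so
\[
        \Pr\bigl(ab\in E(H)\bigr)\ge\frac{\min\{k,L\}}{104k}
        \ge\frac1{104\cdot128}\min\left\{1,\frac n{k^3}\right\}.
\]
Since $64\cdot104\cdot128<10^6$, Lemma~\ref{lem:usable} shows that for some choice of $S_0$ the usable edges in $H$ already give the required bound. For this choice $A'\ne\varnothing$.
\end{proof}

\section{Lattice spheres without large \texorpdfstring{$2$}{2}-intersecting families}

This section constructs the set system used in both obstructions.

\begin{proposition}[The set system]\label{prop:system}
For every $\eps\in(0,1)$ there is $\eta\in(0,\eps]$ such that the following holds for infinitely many $M$. There are a set $W$ of size $M$ and an indexed family $(Y_z)_{z\in Z}$ of subsets of $W$, all of the same size $s\ge2$, such that, with $D=|Z|$ and $\kappa=M/s$,
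\begin{enumerate}[label=\textup{(\roman*)}]
\item $M^{1-\eps}\le D\le M^{1+\eps}$ and $\kappa\le M^\eps$;
\item each point of $W$ lies in $Y_z$ for at most $(4\log M)D/\kappa$ indices $z$;
\item if $S,S'\subseteq Z$ and $|Y_z\cap Y_{z'}|\ge2$ for all $z\in S$ and $z'\in S'$, then
\[
        \min\{|S|,|S'|\}\le K:=M^{-\eta}D/\kappa.
\]
\end{enumerate}
\end{proposition}

An average point lies in $D/\kappa$ of the sets, so the content of (iii) is the factor $M^{-\eta}$.

\subsection{A lattice isodiametric inequality}

We use two standard facts. The Pr\'ekopa--Leindler inequality \cite{Gar02} states that if $f,g,h\colon\R^r\to[0,\infty)$ are integrable and $h((x+y)/2)\ge\sqrt{f(x)g(y)}$ for all $x,y$, then $\int h\ge(\int f\int g)^{1/2}$. Hoeffding's lemma \cite{Hoe63} states that a random variable $\xi$ of mean zero, with values in an interval of length $1$, satisfies $\E e^{u\xi}\le e^{u^2/8}$ for all real $u$.

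Write $\|\cdot\|$ for the Euclidean norm. An estimate like the next one also follows from the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec \cite{KL19}.

\begin{lemma}[Lattice sets at bounded distance]\label{lem:iso}
Let $0<\lambda\le1$, and let $S,S'\subseteq\Z^r$ be finite sets with $\|z-z'\|^2\le T$ for all $z\in S$ and $z'\in S'$. Then
\[
        \sqrt{|S||S'|}\le(\pi/\lambda)^{r/2}\exp\left(\frac{\lambda T}4+\frac{\lambda r}2\right).
\]
\end{lemma}

\begin{proof}
For $x\in\R^r$, let $\tilde x\in\Z^r$ be obtained by rounding each coordinate up or down, independently, so that $\E\tilde x=x$. Put
\[
        F(x)=\Pr(\tilde x\in S)=\sum_{z\in S}\prod_{i=1}^r\max\{0,1-|x_i-z_i|\},
\]
and define $F'$ from $S'$ in the same way. Then $\int F=|S|$ and $\int F'=|S'|$.

Round $x$ and $y$ independently, and write $\tilde x-\tilde y=u+\xi$ with $u=x-y$. Each coordinate of $\xi$ is a sum of two independent variables to which Hoeffding's lemma applies. Since $\|u+\xi\|^2\ge\|u\|^2+2\langle u,\xi\rangle$, we obtain
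\begin{align*}
        F(x)F'(y)
        &\le\E\,e^{\lambda(T-\|\tilde x-\tilde y\|^2)/2}
        \le e^{\lambda(T-\|u\|^2)/2}\,\E\,e^{-\lambda\langle u,\xi\rangle}\\
        &\le e^{\lambda(T-\|u\|^2)/2+\lambda^2\|u\|^2/4}
        =e^{\lambda T/2-\lambda'\|x-y\|^2/2},
\end{align*}
where $\lambda'=\lambda(1-\lambda/2)\ge\lambda e^{-\lambda}$. Apply the Pr\'ekopa--Leindler inequality with $f=F$, $g(y)=F'(-y)$, and $h(v)=e^{\lambda T/4-\lambda'\|v\|^2}$. It gives $\sqrt{|S||S'|}\le e^{\lambda T/4}(\pi/\lambda')^{r/2}$, which implies the claim.
\end{proof}

\subsection{Construction of the set system}

For $\mu>0$, put $\theta(\mu)=\sum_{j\in\Z}e^{-\mu j^2}$. Poisson summation and comparison with an integral give, respectively, the two bounds
\begin{equation}\label{eq:theta}
        \sqrt{\pi/\mu}\le\theta(\mu)\le1+\sqrt{\pi/\mu}.
\end{equation}
Since $\sum_{u\in\Z^r}e^{-\mu\|u\|^2}=\theta(\mu)^r$, we also have
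\begin{equation}\label{eq:ball}
        \#\{u\in\Z^r:\|u\|^2\le T\}\le e^{\mu T}\theta(\mu)^r.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
Put $C=2e^8$, and fix $Q$ so large that $(Q/C)^{\eps/2}\ge C^2$. Let $\lambda=Q^{-2}$ and $\theta=\theta(\lambda)$. By \eqref{eq:theta}, we have $Q\le\theta\le2Q$ and $\theta(\lambda/2)\le2\theta$. Let the dimension $r$ be large in terms of $Q$ and $\eps$. Then
\[
        \sum_{u\in\Z^r,\ \|u\|^2>2Q^2r}e^{-\lambda\|u\|^2}
        \le e^{-r}\theta(\lambda/2)^r\le\frac{\theta^r}2.
\]
Hence there is an integer $R\in[0,2Q^2r]$ for which the sphere $P=\{u\in\Z^r:\|u\|^2=R\}$ satisfies
\begin{equation}\label{eq:sphere}
        |P|\ge\frac{e^{\lambda R}\theta^r}{6Q^2r}.
\end{equation}

Let $W$ be a maximal subset of $P$ in which distinct points have squared distance greater than $6r$, and put $M=|W|$. By maximality and \eqref{eq:ball} with $\mu=1$, we have $M\ge|P|/(3e^6)^r$. Let $Z_0=P+P$. Its elements have squared norm at most $8Q^2r$, so \eqref{eq:ball} with $\mu=\lambda$ gives $|Z_0|\le(CQ)^r$. Thus, for large $r$,
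\begin{equation}\label{eq:sizes}
        (Q/C)^r\le M\le|P|\le|Z_0|\le(CQ)^r,
        \qquad\text{and so}\qquad
        |Z_0|\le C^{2r}M\le M^{1+\eps/2}.
\end{equation}
In particular, $M\to\infty$ as $r\to\infty$.

For $z\in Z_0$, let
\[
        Y^0_z=\{w\in W:\|z-w\|^2=R\}.
\]
Each point of $W$ lies in exactly $|P|$ of these sets. The sizes of the non-empty ones fall into at most $2\log M$ dyadic ranges. Choose a power of two $s$ such that the sets indexed by $Z=\{z\in Z_0:s\le|Y_z^0|<2s\}$ have total size at least $M|P|/(2\log M)$. For $z\in Z$, let $Y_z$ be any $s$-element subset of $Y_z^0$. Then $2sD\ge M|P|/(2\log M)$, that is,
\begin{equation}\label{eq:degree}
        |P|\le(4\log M)D/\kappa.
\end{equation}
This proves (ii). Together with \eqref{eq:sizes}, it gives $M/(4\log M)\le D\le M^{1+\eps/2}$ and $\kappa\le4M^{\eps/2}\log M$. So (i) holds, and $s\ge M^{1-\eps}\ge2$.

For (iii), suppose that $Y_z\cap Y_{z'}$ contains distinct points $w,w'$. By the parallelogram law,
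\[
        \|z+z'-2w\|^2=\|z+z'-2w'\|^2=4R-\|z-z'\|^2.
\]
The two vectors on the left differ by $2(w-w')$, so their common length is at least $\|w-w'\|$. Hence $\|z-z'\|^2\le4R-6r$. If $S,S'$ are as in (iii), then Lemma~\ref{lem:iso}, followed by \eqref{eq:theta}, \eqref{eq:sphere}, and \eqref{eq:degree}, yields
\[
        \min\{|S|,|S'|\}\le\theta^re^{\lambda R-\lambda r}
        \le24Q^2r(\log M)e^{-\lambda r}\frac D\kappa
        \le e^{-\lambda r/2}\frac D\kappa
\]
for large $r$. Since $M\le(CQ)^r$, we may take $\eta=\min\{\eps,\lambda/(2\log(CQ))\}$.
\end{proof}

In the next two sections, $\eps\in(0,1/20)$ is fixed and $M$ is sufficiently large in terms of $\eps$. The symbols $W$, $Z$, $Y_z$, $s$, $D$, $\kappa$, $\eta$, $K$ keep their meaning from Proposition~\ref{prop:system}. Note that $K\ge M^{1-3\eps}\ge1$.

\section{The \texorpdfstring{$C_{\le8}$}{C<=8} obstruction}\label{sec:c8}

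\subsection{A random lift of a projective plane}

Choose a prime $q$ with $D<q<2D$. Let $\Pi$ be the incidence graph of a projective plane of order $q$. It is $(q+1)$-regular, each class has $N_0=q^2+q+1$ vertices, and two distinct vertices in one class have exactly one common neighbour. Put
\[
        t=\ceil{M^{18\eps}},\qquad N=tN_0,\qquad\Lambda=\frac{\log N}{\log t}.
\]
Then $t\le q$ and $1\le\Lambda=O_\eps(1)$.

Assign a shift $c_{xy}\in\Z/t\Z$ to each incident point--line pair $(x,y)$. The lift $\Gamma$ has vertex set $V(\Pi)\times\Z/t\Z$ and edges $(x,i)(y,i+c_{xy})$. A bar denotes the projection from $\Gamma$ to $\Pi$. This projection is injective on the neighbourhood of each vertex, so $\Gamma$, like $\Pi$, has no $4$-cycle.

A \emph{section} is a set of vertices of $\Gamma$ on which the projection is injective. Let $U$ be a section contained in one class. For a vertex $x$ of $\Pi$ in the opposite class, put $j_U(x)=|N_\Pi(x)\cap\overline U|$. Call $x$ a \emph{secant} of $U$ if $j_U(x)\ge2$. A secant $x$ is \emph{aligned} if some vertex of $\Gamma$ above $x$ has $j_U(x)$ neighbours in $U$.

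\begin{lemma}[Few aligned secants]\label{lem:secants}
The shifts can be chosen so that the following holds. Let $U$ be a section of size $m\ge1$ in one class, let $X$ be a set of aligned secants of $U$, and put $f(U,X)=\sum_{x\in X}(j_U(x)-1)$. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f(U,X)\le\Lambda(3m+|X|)$;
\item $f(U,X)\le3\Lambda m$ if $X$ contains every secant of $U$;
\item $|X|\le\max\{3m^2/\sqrt t,\ 6\Lambda m\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the shifts independently and uniformly. Fix $U$, and let $\sigma\le\min\{N_0,m^2\}$ be its number of secants. A secant $x$ is aligned with probability $t^{-(j_U(x)-1)}$. These events are independent, since they involve disjoint sets of shifts. So all members of a given set $X$ of secants are aligned with probability $t^{-f(U,X)}$.

Sum this probability over the pairs $(U,X)$ with $t^{f(U,X)}>N^{3m}\binom\sigma{|X|}$. There are at most $2N^m$ choices of $U$ of size $m$, and at most $N$ values of $|X|$. The sum is therefore at most $\sum_{m\ge1}2N^{1-2m}<1$. Hence we can fix the shifts so that
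\[
        f(U,X)\le3\Lambda m+\frac{\log\binom\sigma{|X|}}{\log t}
\]
whenever $X$ consists of aligned secants of $U$. This gives (b), and it gives (a) because $\binom\sigma{|X|}\le N^{|X|}$. If $|X|>3m^2/\sqrt t$, then $\binom\sigma{|X|}\le(3\sigma/|X|)^{|X|}\le t^{|X|/2}$. In that case $|X|\le f(U,X)\le3\Lambda m+|X|/2$, which proves (c).
\end{proof}

\subsection{The graph and a deterministic reduction}

Fix shifts as in Lemma~\ref{lem:secants}. At each vertex $v$ of $\Gamma$, label the $q+1\le2D$ neighbours by elements of $Z$, using each label at most twice. If the neighbour $u$ receives the label $z$, write $Y(v,u)=Y_z$.

Let $G_0$ be the bipartite graph on $V(\Gamma)\times W$ in which $(u,w)$ and $(v,w')$ are adjacent when
\[
        uv\in E(\Gamma),\qquad w\in Y(u,v),\qquad w'\in Y(v,u).
\]
Call $\{v\}\times W$ the \emph{block} of $v$. Each edge of $\Gamma$ carries exactly $s^2$ edges of $G_0$. Thus $G_0$ has $n_0=2NM$ vertices and $dn_0$ edges, where
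\begin{equation}\label{eq:d}
        d=\frac{(q+1)s}{2\kappa}\ge\frac{Ds}{2\kappa}.
\end{equation}
By Proposition~\ref{prop:system}(ii), the maximum degree of $G_0$ is at most $(8\log M)Ds/\kappa$.

\begin{lemma}[Cores project to sections]\label{lem:section}
Let $H\subseteq G_0$ be $C_{\le8}$-connected and have no isolated vertices. Let $V$ be the set of vertices of $\Gamma$ whose blocks meet $H$. If $u,v\in V$ and $\bar u\bar v\in E(\Pi)$, then $uv\in E(\Gamma)$. Moreover, $V$ is a section.
\end{lemma}

\begin{proof}
Two vertices of $H$ in opposite classes are adjacent in $H$ or lie on a common cycle of length at most $8$. Their distance in $H$ is odd, so it is $1$ or $3$. Thus either $uv\in E(\Gamma)$, or $\Gamma$ contains a walk $u-v_1-u_1-v$. In the latter case $\bar u_1=\bar u$ or $\bar v_1=\bar v$, because $\Pi$ has no $4$-cycle. Injectivity on neighbourhoods gives $u_1=u$ or $v_1=v$, and again $uv\in E(\Gamma)$.

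Now let $u,u'\in V$ have the same projection, and take a neighbour $v\in V$ of $u$. By the first part, $v$ is also adjacent to $u'$. Hence $u=u'$.
\end{proof}

\subsection{Bounding \texorpdfstring{$C_{\le8}$}{C<=8}-connected subgraphs}

\begin{proposition}[Core bound]\label{prop:c8}
Every $C_{\le8}$-connected subgraph $H\subseteq G_0$ satisfies
\[
        e(H)=O_\eps\bigl(d^2M^{-\eta}\log M\bigr).
\]
\end{proposition}

\begin{proof}
We may assume that $H$ is non-empty and has no isolated vertices. Split the set $V$ of Lemma~\ref{lem:section} into its two classes $U$ and $V'$, with $m=|U|\le|V'|$. By that lemma, each $v\in V'$ has exactly $j_U(\bar v)\ge1$ neighbours in $U$. Let $V_1$ be the set of $v\in V'$ with $j_U(\bar v)=1$, and let $V_2=V'\setminus V_1$. Then $\overline{V_2}$ is a set of $|V_2|$ aligned secants of $U$. Lemma~\ref{lem:secants}(a) gives
\begin{equation}\label{eq:sparse}
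        e_\Gamma(U,V_2)\le3\Lambda(m+|V_2|),
        \qquad
        e_\Gamma(U,V')\le5\Lambda|V'|.
\end{equation}
Put $\tau=t^{1/6}\ge M^{3\eps}$. By \eqref{eq:d},
\begin{equation}\label{eq:negligible}
        \frac{q^2s^2}\tau\le\frac{4\kappa^2d^2}\tau\le4d^2M^{-\eps}\le4d^2M^{-\eta}.
\end{equation}
So the edges of $H$ carried by any $O_\eps(q^2/\tau)$ edges of $\Gamma$ are within the claimed bound.

\smallskip
\noindent\emph{Case 1: $m>q\tau$.}
Summing over the class of $\Pi$ opposite to $\overline U$, we have $\sum_xj_U(x)=m(q+1)$ and $\sum_xj_U(x)(j_U(x)-1)=m(m-1)$. With $\mu=m(q+1)/N_0\ge m/(2q)$, it follows that
\[
        \sum_x(j_U(x)-\mu)^2=m^2+qm-\frac{m^2(q+1)^2}{N_0}\le qm.
\]
By \eqref{eq:sparse}, the average of $j_U$ over $\overline{V'}$ is at most $5\Lambda$, which is at most $\mu/2$ for large $M$. Convexity gives $|V'|\mu^2/4\le qm$, and hence $|V'|\le16q^3/m\le16q^2/\tau$. Now \eqref{eq:sparse} and \eqref{eq:negligible} finish this case.

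\smallskip
\noindent\emph{Case 2: $m\le q\tau$.}
Since $\tau^2\le q$, we have $m\le q^2/\tau$, and Lemma~\ref{lem:secants}(c) gives $|V_2|=O_\eps(q^2/\tau)$. By \eqref{eq:sparse} and \eqref{eq:negligible}, it remains only to count the edges of $H$ that meet a block of $V_1$. Call these edges \emph{outer}. Let $U^*$ be the set of $u\in U$ whose blocks meet an outer edge. If $|U^*|\le1$, the outer edges are carried by at most $q+1$ edges of $\Gamma$, and we are done. So assume $|U^*|\ge2$.

Take distinct $u,u'\in U^*$, and any outer edges $ab$ and $a'b'$ with $b$ in the block of $u$ and $b'$ in the block of $u'$. All neighbours of $a$ in $H$ lie in the block of $u$, and all neighbours of $a'$ lie in the block of $u'$. A cycle of length at most $8$ through both edges therefore contains disjoint paths $b-a-b_1$ and $b'-a'-b_1'$, with $b_1$ and $b_1'$ in these two blocks. The cycle must have length $8$, and each of its two remaining vertices joins one of $b,b_1$ to one of $b',b_1'$. As $\Gamma$ has no $4$-cycle, both remaining vertices lie in the block of the unique common neighbour $y$ of $u$ and $u'$. Consequently,
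\begin{equation}\label{eq:hub}
        y\in V,\qquad|Y(y,u)\cap Y(y,u')|\ge2,\qquad b\in\{u\}\times Y(u,y).
\end{equation}

The vertex $y$ depends only on $u$ and $u'$. Keeping $u'$ fixed and varying $ab$, we see that at most $s$ vertices in the block of $u$ meet outer edges. The maximum degree bound now shows that the number of outer edges is at most
\begin{equation}\label{eq:outer}
        |U^*|\cdot s\cdot(8\log M)Ds/\kappa.
\end{equation}

It remains to bound $|U^*|$. Let $x$ be a secant of $U^*$. By \eqref{eq:hub}, some $y\in V$ lies above $x$. By Lemma~\ref{lem:section}, $y$ has $j_{U^*}(x)$ neighbours in $U^*$, so $x$ is aligned. Let $S\subseteq Z$ be the set of labels that these neighbours receive at $y$. By \eqref{eq:hub} and $s\ge2$, Proposition~\ref{prop:system}(iii) applies with $S'=S$. Thus $j_{U^*}(x)\le2|S|\le2K$. Since every secant of $U^*$ is aligned, Lemma~\ref{lem:secants}(b) gives
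\[
        |U^*|(|U^*|-1)=\sum_{x\text{ secant}}j_{U^*}(x)\bigl(j_{U^*}(x)-1\bigr)\le2K\cdot3\Lambda|U^*|.
\]
So $|U^*|=O_\eps(K)=O_\eps(M^{-\eta}D/\kappa)$. Substituting into \eqref{eq:outer} and using \eqref{eq:d} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c8}]
Since $\beta>1/3$, we can choose $\eps\in(0,1/20)$ with $2-4\eps\ge(1-\beta)(3+21\eps)$. For large $M$,
\[
        n_0=2tN_0M\le M^{3+21\eps},
        \qquad
        M^{2-4\eps}\le d\le M^3.
\]
Hence $d^{1/(1-\beta)}\ge n_0$. Let $G$ be the disjoint union of $\floor{d^{1/(1-\beta)}/n_0}$ copies of $G_0$, and let $n$ be its number of vertices. Then $n^{1-\beta}\le d\le2n^{1-\beta}$, so $e(G)=dn\ge n^{2-\beta}$.

The edges of a $C_{\le8}$-connected subgraph of $G$ lie in a single copy of $G_0$. By Proposition~\ref{prop:c8}, there are at most $M^{-\eta/2}n^{2-2\beta}$ of them when $M$ is large. As $n\le M^{3/(1-\beta)}$, the theorem holds with $\zeta=\eta(1-\beta)/6$.
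\end{proof}

\section{The strong \texorpdfstring{$C_6$}{C6} obstruction}\label{sec:c6}

Throughout this section, put
\[
        m=\ceil{M^{3\eps}},\qquad p=\ceil{mD/M}.
\]
Then
\begin{equation}\label{eq:mp}
        m\ge\kappa^3,\qquad M^{2\eps}\le p\le3M^{4\eps},\qquad mD\le pM\le2mD.
\end{equation}

\subsection{Randomly permuted copies}

A single copy of the sphere system may be unusually dense on some sets of points. We remove this effect by taking $m$ permuted copies.

\begin{lemma}[Spreading the set system]\label{lem:spread}
There are sets $Y_{i,z}\subseteq W$, for $i\in[m]$ and $z\in Z$, and a colouring $\chi\colon W\to[s]$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|Y_{i,z}\cap Y_{i,z'}|\le|Y_z\cap Y_{z'}|$ for all $i,z,z'$;
\item $\chi$ is injective on each $Y_{i,z}$, and $mDs/2\le\sum_{i,z}|Y_{i,z}|\le mDs$;
\item for every $T\subseteq W$ with $|T|\le s$, all but at most $4\kappa^2$ indices $i$ satisfy $|Y_{i,z}\cap T|\le2s/\kappa$ for every $z\in Z$.
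\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_1,\dots,\pi_m$ be independent uniform permutations of $W$, and fix $T$ of size $s$. The variable $|\pi_i(Y_z)\cap T|$ is hypergeometric with mean $s/\kappa=M/\kappa^2\ge M^{1-2\eps}$. By the Chernoff bound for sampling without replacement \cite{Hoe63}, it exceeds twice its mean with probability at most $e^{-M/(3\kappa^2)}$. Say that $i$ fails if this happens for some $z$. With $h=\ceil{4\kappa^2}$, the probability that at least $h$ indices fail is at most
\[
        \bigl(mDe^{-M/(3\kappa^2)}\bigr)^h\le e^{-hM/(4\kappa^2)}\le e^{-M}.
\]
There are at most $2^M$ sets $T$. So we can fix the permutations in such a way that the sets $\pi_i(Y_z)$ satisfy (c) for all $T$ of size $s$, and hence for smaller $T$ too.

Next colour the points of $W$ independently and uniformly with $s$ colours. The expected number of colours on an $s$-element set is $s(1-(1-1/s)^s)\ge s/2$. Fix a colouring $\chi$ for which the sets $\pi_i(Y_z)$ receive at least $s/2$ colours on average. Obtain $Y_{i,z}$ from $\pi_i(Y_z)$ by keeping one point of each colour that occurs in it. This gives (a) and (b), and preserves (c).
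\end{proof}

\subsection{A balanced cyclic lift}

The system of Lemma~\ref{lem:spread} has about $p$ times as many sets as points. We balance it by taking $p$ copies of each point. We then lift the incidence graph so that two sets of different \emph{slopes} share at most one copy of any point.

Let $t$ be a prime with
\begin{equation}\label{eq:t}
        p\le t\le M^{1-5\eps}.
\end{equation}
Since $t\ge M^{2\eps}\ge\kappa M^\eta$, we have $\ceil{D/t}\le2K$. Fix a slope function $\varphi\colon Z\to\mathbb F_t$ that takes each value at most $2K$ times. Given shifts $\xi_{i,z,w}\in\mathbb F_t$, define a bipartite graph $G$ with classes
\[
        A=[m]\times Z\times\mathbb F_t,
        \qquad
        B=W\times[p]\times\mathbb F_t
\]
by joining $(i,z,\alpha)$ to $(w,j,\gamma)$ when
\begin{equation}\label{eq:adj}
        w\in Y_{i,z}
        \qquad\text{and}\qquad
        \gamma=\alpha+\varphi(z)j+\xi_{i,z,w}.
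\end{equation}
It has $n=t(mD+pM)$ vertices and $pt\sum_{i,z}|Y_{i,z}|$ edges. By \eqref{eq:mp} and Lemma~\ref{lem:spread}(b),
\begin{equation}\label{eq:density}
        2mDt\le n\le3mDt,
        \qquad
        e(G)\ge\frac{(mD)^2t}{2\kappa}\ge\frac{n^2}{18\kappa t}.
\end{equation}

\begin{definition}[Thin pairs]
A pair of sets $A'\subseteq A$, $B'\subseteq B$ is \emph{thin} if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $A'$ contains at most one vertex $(i,z,\alpha)$ for each $(i,z)$, and $B'$ contains at most one vertex $(w,j,\gamma)$ for each $(w,j)$;
\item the set $T\subseteq W$ of first coordinates of $B'$ has size at most $s$;
\item for each $i\in[m]$, the set $S_i=\{z:(i,z,\alpha)\in A'\text{ for some }\alpha\}$ has size at most $4K$.
\end{enumerate}
\end{definition}

This definition does not involve the shifts.

\begin{lemma}[Strong cores are thin]\label{lem:thin}
For any choice of shifts, the non-isolated vertices of a strongly $C_6$-connected subgraph $H\subseteq G$ form a thin pair.
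\end{lemma}

\begin{proof}
As observed in \cite[Lemma~5.1]{Li26}, two non-isolated vertices $v,v'$ of $H$ in the same class have at least two common neighbours. Indeed, they lie on a cycle of length $4$ or $6$, which gives one common neighbour $x$. A $4$-cycle through $vx$ and $v'x$ gives another.

By \eqref{eq:adj}, two vertices that differ only in the last coordinate have no common neighbour. This proves (i). Two vertices of $B$ whose first coordinates are distinct points of the same colour have no common neighbour either, by Lemma~\ref{lem:spread}(b). This proves (ii).

For (iii), suppose that $(i,z,\alpha)$ and $(i,z',\alpha')$ are non-isolated in $H$ and that $\varphi(z)\ne\varphi(z')$. A common neighbour $(w,j,\gamma)$ satisfies $w\in Y_{i,z}\cap Y_{i,z'}$ and
\[
        (\varphi(z)-\varphi(z'))j=\alpha'-\alpha+\xi_{i,z',w}-\xi_{i,z,w}.
\]
Since $t$ is prime and $p\le t$, the point $w$ determines $j$, and then also $\gamma$. The existence of two common neighbours therefore forces $|Y_z\cap Y_{z'}|\ge2$, by Lemma~\ref{lem:spread}(a).

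Partition $S_i$ according to slope. Distribute the parts between two sets $S,S'$, adding each part in turn to a currently smallest set. The final sizes differ by at most $2K$. Every $z\in S$ and $z'\in S'$ have different slopes, so Proposition~\ref{prop:system}(iii) gives $\min\{|S|,|S'|\}\le K$. Hence $|S_i|\le4K$.
\end{proof}

\subsection{Bounding strongly \texorpdfstring{$C_6$}{C6}-connected subgraphs}

\begin{proposition}[Edges of thin pairs]\label{prop:thin}
The shifts can be chosen so that every thin pair spans at most $100\Phi$ edges of $G$, where
\[
        \Phi=M^{-\eta}\frac{(mD)^2}{\kappa^3t}\le M^{-\eta}\frac{n^2}{(\kappa t)^3}.
\]
\end{proposition}

\begin{proof}
Choose the shifts independently and uniformly, and fix a thin pair $(A',B')$. By Lemma~\ref{lem:spread}(c) and $m\ge\kappa^3$, the number of triples $(i,z,w)$ with $z\in S_i$ and $w\in Y_{i,z}\cap T$ is at most
\[
        4K\left(m\cdot\frac{2s}\kappa+4\kappa^2s\right)\le\frac{24Kms}\kappa.
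\]
For each such triple, count the edges from the unique vertex $(i,z,\alpha)\in A'$ to the vertices of $B'$ with first coordinate $w$. There are at most $p$ such vertices, and each is adjacent to $(i,z,\alpha)$ with probability $1/t$. The count thus lies in $[0,p]$ and has mean at most $p/t$. It depends only on $\xi_{i,z,w}$.

So $X=e_G(A',B')$ is a sum of independent variables with values in $[0,p]$, and
\[
        \E X\le\frac{24Kmsp}{\kappa t}=24M^{-\eta}\frac{mD\cdot pM}{\kappa^3t}\le48\Phi.
\]
Since $e^x\le1+2x$ on $[0,1]$, we have $\E e^{X/p}\le e^{96\Phi/p}$. Markov's inequality gives
\[
        \Pr(X\ge100\Phi)\le e^{-4\Phi/p}.
\]
By \eqref{eq:mp} and \eqref{eq:t},
\[
        \frac{4\Phi}p\ge2mD\,\frac{M^{1-\eta}}{\kappa^3t}\ge2mDM^\eps.
\]
On the other hand, condition (i) shows that there are at most $(t+1)^{mD+pM}\le e^{3mD\log M}$ thin pairs. For large $M$, the union bound is less than $1$.
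\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c6}]
Fix $\beta\in(0,1/2)$, and put
\[
        t_0=\left(\frac{(mD)^\beta}{18\kappa}\right)^{1/(1-\beta)}.
\]
For large $M$ we have $\log t_0/\log M=\beta/(1-\beta)+O(\eps)$, and $0<\beta/(1-\beta)<1$. Hence, if $\eps$ is small enough in terms of $\beta$, there is a prime $t\in[t_0/2,t_0]$, and it satisfies \eqref{eq:t}. Build $G$ with this $t$ and with shifts given by Proposition~\ref{prop:thin}.

The choice of $t$ gives $18\kappa t\le(mDt)^\beta\le36\kappa t$. By \eqref{eq:density}, therefore,
\[
        18\kappa t\le n^\beta\le108\kappa t
        \qquad\text{and}\qquad
        e(G)\ge n^{2-\beta}.
\]
By Lemma~\ref{lem:thin} and Proposition~\ref{prop:thin}, every strongly $C_6$-connected subgraph of $G$ has at most
\[
        100M^{-\eta}\frac{n^2}{(\kappa t)^3}=O\bigl(M^{-\eta}n^{2-3\beta}\bigr)
\]
edges. Finally, $n\le3mDt\le M^2$ for large $M$, so we may take $\zeta=\eta/3$.
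\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:positive} and~\ref{thm:c8} show that the exponent $1/3$ reached in \cite{Li26} is the true threshold of the $C_{\le8}$ problem, with or without the adjacent-edge condition. For $6$-cycles that condition does matter. By Theorem~\ref{thm:c6}, it costs a power of $n$ at every density $n^{-\beta}$ with $0<\beta<1/2$.

We have not determined the correct exponents in the ranges where the conjectured bounds fail. For $C_{\le8}$-connected subgraphs with $1/3<\beta<1/2$, our lower bound is $\Omega(n^{3-5\beta})$ and our upper bound is $n^{2-2\beta-\zeta}$. For strongly $C_6$-connected subgraphs and small $\beta$, the bounds are $\Omega(n^{2-5\beta})$ from \cite{DER84} and $n^{2-3\beta-\zeta}$. The values of $\zeta$ obtained here are small, since the proof of Proposition~\ref{prop:system} gives only $\eta=e^{-O(1/\eps)}$. A better dependence of $\eta$ on $\eps$ would improve both obstructions.

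\end{document}
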